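\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\odim}{odim}
\DeclareMathOperator{\srank}{srank}

\title{Realizing Degree Two Codes in Low Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a degree two code whose general relationship graph has clique number $k+1$ can be realized by convex open sets in $\R^{3k+1}$. Curry, Jeffs, Youngs, and Zhao obtained a bound in terms of $k$ under the assumption that this graph is chordal, that is, for inductively pierced codes. Dimension $2k+1$ is sometimes necessary, and we show that it is sufficient whenever the graph is perfect or triangle-free. For inductively pierced codes we show that the plane always suffices, and we determine the minimal dimension exactly. We also prove a conjecture of the same authors on recognizing codes of bounded degree.
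\end{abstract}

\section{Introduction}

A \emph{code} is a family $\C\subseteq 2^{[n]}$, where $[n]=\{1,\ldots,n\}$. Its members are \emph{codewords}, and the elements of $[n]$ are \emph{neurons}. Sets $U_1,\ldots,U_n\subseteq\R^d$ form a \emph{realization} of $\C$ if
\[
\C=\big\{\{i\in[n]\mid p\in U_i\}\ \big|\ p\in\R^d\big\}.
\]
We write $\odim(\C)$ for the least $d$ in which $\C$ has a realization by convex open sets. Such realizations were introduced by Curto, Itskov, Veliz-Cuba, and Youngs \cite{civy} as a model for place cells. Even when it is finite, $\odim(\C)$ can be exponential in $n$ \cite{jeffs}, so one would like to know which combinatorial features of a code keep it small.

Curry, Jeffs, Youngs, and Zhao \cite{cjyz} bounded the dimension of an inductively pierced code by the clique number of an associated graph. We show that a bound linear in the clique number holds for every degree two code (Theorem~\ref{thm:main}), and that for inductively pierced codes the clique number can be replaced by the constant two (Theorem~\ref{thm:plane}). We begin with the definitions needed to state these results.

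\paragraph{Conventions.}
As in \cite{cjyz}, we assume that $\emptyset\in\C$, that each neuron belongs to a codeword, and that distinct neurons belong to distinct sets of codewords. In our theorems $n\ge1$.

\paragraph{Degree Two Codes.}
A \emph{pseudo-monomial} is a product $\prod_{i\in\sigma}x_i\prod_{j\in\tau}(1-x_j)$ in $\F_2[x_1,\ldots,x_n]$ with $\sigma\cap\tau=\emptyset$. We evaluate it on a subset of $[n]$ through the indicator vector of that subset. The \emph{canonical form} $\CF(J_\C)$ consists of the pseudo-monomials that vanish on $\C$ and are minimal under divisibility with this property. The code is \emph{degree two} if all of them have degree two.

For distinct neurons of any code $\C$, write $i\prec j$ if each codeword containing $i$ also contains $j$. This defines a partial order $P(\C)$, and every codeword is an up-set of $P(\C)$. We say that $i$ and $j$ \emph{conflict} if no codeword contains both. The \emph{general relationship graph} $G(\C)$ joins two neurons when they are neither comparable nor in conflict \cite{goy,cjyz}. We will use two consequences of these definitions.
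\begin{itemize}
\item[(A)] An antichain of $P(\C)$ contained in a codeword is a clique of $G(\C)$.
\item[(B)] If $\C$ is degree two, then every up-set of $P(\C)$ without a conflicting pair is a codeword.
\end{itemize}
Fact (B) holds because every element of $\CF(J_\C)$ then has the form $x_ix_j$ or $x_i(1-x_j)$, and $\C$ is the common zero set of $\CF(J_\C)$.

\paragraph{Inductively Pierced Codes.}
Let $\C\setminus i$ be the result of removing $i$ from all codewords, and let $[\sigma,\tau]=\{\gamma\mid\sigma\subseteq\gamma\subseteq\tau\}$.

\begin{definition}[\cite{goy,cjyz}]
A neuron $i$ is a \emph{piercing} of $\C$ if there is a nonempty interval $[\sigma,\tau]\subseteq\C\setminus i$ with $\C=(\C\setminus i)\cup[\sigma\cup\{i\},\tau\cup\{i\}]$. A code is \emph{inductively pierced} if it can be reduced to $\{\emptyset\}$ by repeatedly deleting a piercing.
\end{definition}

The two main theorems of \cite{cjyz} are as follows. First, the inductively pierced codes are exactly the degree two codes with $G(\C)$ chordal. Second, suppose that $\C$ is such a code and that $G(\C)$ has clique number $k+1\ge2$. Then the least dimension of a well-formed realization by open balls is $k$ if $\C$ is \emph{splittable}, and $k+1$ otherwise. We need these two terms only in the smallest case. Open intervals in $\R^1$ are well-formed when their endpoints are distinct. For $k=1$, splittable means that the neighborhood of each vertex of $G(\C)$ is a union of two possibly empty chains of $P(\C)$, with no element of one comparable to an element of the other.

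The minimal dimension for other kinds of convex sets was left open in \cite{cjyz}. For arbitrary convex open sets the answer is the following.

\begin{restatable}{theorem}{planethm}\label{thm:plane}
Let $\C$ be inductively pierced, and let $G(\C)$ have clique number $k+1$. If $k=0$, or if $k=1$ and $\C$ is splittable, then $\odim(\C)=1$. In all other cases $\odim(\C)=2$.
\end{restatable}

\begin{example}
The code consisting of all subsets of $123$, $124$, and $125$ needs three dimensions for a well-formed realization by balls \cite{cjyz}. Place its codewords around a circle in the order
\[
\emptyset,\ 1,\ 12,\ \ 125,15,25,5,\ \ 124,14,24,4,\ \ 123,13,23,3,\ \ 2.
\]
Letting $U_i$ be a small neighborhood of the polygon spanned by the codewords that contain $i$, we obtain a realization in the plane.
\end{example}

\paragraph{Realizing Degree Two Codes.}
Several bounds are known when $G(\C)$ is not chordal. Jeffs, Siegel, Staudinger, and Wang \cite{jssw} realized every degree two code by boxes in dimension $\max\{1,n-1\}$. Degree two codes are closed under intersection, so work of Cruz, Giusti, Itskov, and Kronholm \cite{cgik} gives dimension $\max\{2,m-1\}$ when there are $m$ maximal codewords. Likewise, work of Jeffs \cite{jeffs} gives closed convex realizations in dimension $2s-1$ when codewords have size at most $s$. This last bound extends a theorem of Wegner \cite{wegner} on simplicial complexes.

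None of $n$, $m$, and $s$ is bounded in terms of the clique number of $G(\C)$. Our main result shows that the clique number alone controls the dimension.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $\C$ be a degree two code, and let $G(\C)$ have clique number $k+1$ and chromatic number $\chi$. Then
\begin{itemize}
\item[(I)] $\odim(\C)\le 3k+1$,
\item[(II)] $\odim(\C)\le 2\chi-1$, so $\odim(\C)\le 2k+1$ if $G(\C)$ is perfect, and
\item[(III)] $\odim(\C)\le 3$ if $G(\C)$ is triangle-free.
\end{itemize}
For every $k\ge0$, some such code with $G(\C)$ perfect has $\odim(\C)=2k+1$.
\end{restatable}

The examples in the last sentence come from a theorem of Tancer \cite{tancer}. They show that (II) and (III) are best possible, and that (I) is within a factor $3/2$ of best possible. Every graph is $G(\C)$ for the code of its cliques, so $\chi$ is unbounded already for $k=1$. Thus (I) and (III) do not follow from (II).

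One cannot ask for balls in Theorem~\ref{thm:main}. Felsner, Fishburn, and Trotter \cite{fft} found a finite poset that is not the inclusion order of balls in any dimension, and the up-sets of this poset form a degree two code.

\paragraph{Sign Rank.}
We prove Theorem~\ref{thm:main} by first separating codewords with hyperplanes.

\begin{definition}
The \emph{sign rank} $\srank(\C)$ is the least $D$ for which there are vectors $p_c\in\R^D$, for $c\in\C$, and linear functionals $y_1,\ldots,y_n$ on $\R^D$, such that $y_i(p_c)>0$ when $i\in c$ and $y_i(p_c)<0$ when $i\notin c$.
\end{definition}

\begin{restatable}{proposition}{signprop}\label{prop:sign}
Let $\C$ be any code, and let $G(\C)$ have clique number $w$ and chromatic number $\chi$. Then $\srank(\C)\le\min\{3w,2\chi+1\}$. If $w\le2$, then $\srank(\C)\le5$.
\end{restatable}

For a degree two code, $w$ equals the VC dimension. Alon, Moran, and Yehudayoff \cite{amy} showed that VC dimension one forces sign rank at most three, while general codes of VC dimension two have unbounded sign rank.

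\paragraph{Recognizing Codes of Bounded Degree.}
Finally, the degree two hypothesis can be tested efficiently from a list of codewords. The following statement was conjectured in \cite[Section 4]{cjyz}.

\begin{restatable}{proposition}{algprop}\label{prop:alg}
For fixed $d$, one can decide in time polynomial in $n$ and $|\C|$ whether all elements of $\CF(J_\C)$ have degree at most $d$, and compute $\CF(J_\C)$ if they do.
\end{restatable}

\section{Realizing Inductively Pierced Codes in the Plane}\label{sec:plane}

All of our realizations are obtained by choosing one point for each codeword and applying the next lemma.

\begin{lemma}\label{lem:hulls}
Let $\C$ be degree two, let $p_c\in\R^d$ for $c\in\C$, and put $V_i=\conv\{p_c\mid i\in c\}$. Suppose that
\begin{itemize}
\item[(i)] $V_i\cap V_j=\emptyset$ whenever $i$ and $j$ conflict, and
\item[(ii)] $p_c\notin V_i$ whenever $i\notin c$.
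\end{itemize}
Choose sufficiently small numbers $\varepsilon_i>0$ with $\varepsilon_i<\varepsilon_j$ whenever $i\prec j$. Then the open $\varepsilon_i$-neighborhoods $U_i$ of the sets $V_i$ realize $\C$.
\end{lemma}
\begin{proof}
The $V_i$ are compact, so (i) and (ii) remain true for the $U_i$. In particular, the codeword $c$ arises at $p_c$. If $i\prec j$, then $V_i\subseteq V_j$ and hence $U_i\subseteq U_j$. Thus for any point $p$, the set $\{i\mid p\in U_i\}$ is an up-set without a conflicting pair. By (B) it is a codeword.
\end{proof}

In the plane we put the points on a circle. This adapts the known representation of chordal graphs by inscribed polygons (see \cite{kk} for such representations). Given a linear order on $\C$, say that two conflicting neurons \emph{alternate} if there are codewords $c_1<c_2<c_3<c_4$ with one neuron in $c_1\cap c_3$ and the other in $c_2\cap c_4$.

\begin{lemma}\label{lem:order}
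Every inductively pierced code has a linear order in which no conflicting neurons alternate.
\end{lemma}
\begin{proof}
We use induction on $n$, the code $\{\emptyset\}$ being trivial. Relabel so that $n$ is a piercing with interval $[\sigma,\tau]$ and $\C\setminus n$ is inductively pierced. Take a suitable order on $\C\setminus n$, and insert the codewords containing $n$ as one block directly after $\tau$. A neuron in conflict with $n$ does not occur in this block, so it does not alternate with $n$.

Suppose that conflicting neurons $i,j\ne n$ alternate on $c_1<c_2<c_3<c_4$. Replace each $c_r$ that lies in the new block by $\tau$. The sequence remains weakly increasing. Its terms still contain $i$ and $j$ alternately, since each replaced term satisfies $c_r\setminus\{n\}\subseteq\tau$. Consecutive terms are distinct because $i$ and $j$ conflict. Hence $i$ and $j$ alternate in $\C\setminus n$, a contradiction.
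\end{proof}

\planethm*
\begin{proof}
Place distinct points $p_c$ around a circle in the order given by Lemma~\ref{lem:order}. They are in convex position, which gives (ii) of Lemma~\ref{lem:hulls}. If $i$ and $j$ conflict, then the vertices of $V_i$ and $V_j$ lie in two disjoint arcs, which gives (i). Thus $\odim(\C)\le2$. Also $\odim(\C)\ge1$, since $\C$ has at least two codewords.

When $k=0$, or $k=1$ and $\C$ is splittable, a realization in $\R^1$ is provided by \cite{cjyz}. Conversely, suppose that $\C$ has a convex realization in $\R^1$. For each $c$, choose a point $p_c$ at which $c$ arises. These points satisfy the hypotheses of Lemma~\ref{lem:hulls}, and generic $\varepsilon_i$ give a realization by bounded open intervals with distinct endpoints. If $k=1$, then $\C$ is splittable by \cite{cjyz}.

If $k\ge2$, consider a triangle of $G(\C)$. No element of $\CF(J_\C)$ involves only its three variables, so all eight patterns on these neurons occur in codewords. But three open intervals with distinct endpoints produce at most seven patterns, a contradiction.
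\end{proof}

\section{Bounding the Sign Rank}\label{sec:sign}

Dilworth's theorem \cite{dilworth} says that a finite poset with no antichain of size $w+1$ can be partitioned into at most $w$ chains. By (A), this applies to each codeword. The difficulty is that the partitions of different codewords need not be compatible. We will therefore build a single linear system that accommodates all of them. Its solution space has dimension $3w$, and each codeword will give a solution from which a chain partition can be read off.

Two earlier ideas lie behind this construction. One is the relation between chain partitions and generic matrices supported on a poset \cite{gansner}. The other is the selection of a dominant matching by generic weights \cite{sz}. To control signs we combine them with the following ping-pong configuration of cones.

\begin{lemma}\label{lem:cones}
For each $N$ there are nonempty sets $K_0,\ldots,K_N\subseteq\R^3$, linear functionals $f_i$, and invertible $3\times3$ matrices $B_{ij}$, for $i,j\in[N]$, with the following properties.
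\begin{itemize}
\item[(i)] Each $K_t\cup\{0\}$ is a closed convex cone, and all vectors in $K_t$ have positive first coordinate.
\item[(ii)] $f_i$ is negative on $K_i$ and positive on $K_t$ for $t\ne i$.
\item[(iii)] $-B_{ij}^{-1}B_{ij'}K_t\subseteq K_i$ whenever $t\ne i$ and $j'\ne j$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $v_t=(1,t,t^2)$, $v_t'=(0,1,2t)$, and $e=(0,0,1)$. Define $\varphi_t(x)=t^2x_1-2tx_2+x_3$, so that
\[
\varphi_t(v_s)=(s-t)^2,\qquad \varphi_t(v_t')=0,\qquad \varphi_t(e)=1.
\]
Let $D_t$ be a small closed disk about $v_t$ in the plane $x_1=1$. We choose the disks so that $\varphi_i<1/2$ on $D_i$ and $\varphi_i>1/2$ on $D_t$ for $t\ne i$. Let $K_t$ consist of the positive multiples of points of $D_t$, and put $f_i(x)=\varphi_i(x)-x_1/2$. This gives (i) and (ii).

For $\delta>0$, define $B_{ij}$ on the basis $e,v_i',v_i$ by
\[
e\mapsto v_j,\qquad v_i'\mapsto\delta v_j',\qquad v_i\mapsto-\delta^2e.
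\]
As $\delta\to0$ we have, uniformly on compact sets,
\[
B_{ij}x\to\varphi_i(x)v_j\qquad\text{and}\qquad-\delta^2B_{ij}^{-1}x\to\varphi_j(x)v_i.
\]
Each $v_t$ is interior to $K_t$. Hence for small $\delta$ we have $B_{ij}K_t\subseteq K_j$ whenever $t\ne i$, and $-B_{ij}^{-1}K_t\subseteq K_i$ whenever $t\ne j$. Composing two such inclusions gives (iii).
\end{proof}

\begin{lemma}\label{lem:three}
Let $\prec$ be a partial order on $[n]$ and let $w\ge1$. If every member of $\C$ is an up-set with no antichain of size $w+1$, then $\srank(\C)\le3w$.
\end{lemma}
\begin{proof}
Put $N=n+w$. We call $n+1,\ldots,N$ \emph{sources}, and extend the order by placing each source above every element of $[n]$. An \emph{assignment} is an injection $\mu\colon[n]\to[N]$ with $i\preceq\mu(i)$ for all $i$.

Number the pairs $i\prec j$ from $1$ to $L$, and give the $\ell$-th pair the weight $a_{ij}=2^{L+1}+2^\ell$. Put $a_{ii}=0$. The weight of $\mu$ is $\sum_i a_{i\mu(i)}$. Distinct assignments have distinct integer weights, and an assignment that moves more elements is heavier.

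Take the data of Lemma~\ref{lem:cones}. Let $\beta\ge1$ bound the operator norms of all the matrices $B_{ij}^{-1}B_{ij'}$, and put $R=(2n\beta)^n$. Let $X$ be the space of all $q=(q_1,\ldots,q_N)\in(\R^3)^N$ satisfying
\begin{equation}\label{eq:system}
\sum_{j\succeq i}R^{a_{ij}}B_{ij}q_j=0\qquad\text{for all }i\in[n].
\end{equation}
Since $B_{ii}$ is invertible, the $i$-th equation determines $q_i$ from the $q_j$ with $j\succ i$. The vectors at the sources are free, so $\dim X=3w$. Define $y_i(q)=f_i(q_i)$. We fix $c\in\C$ and look for a vector in $X$ at which these functionals have the required signs.

\smallskip\noindent\underline{Claim 1:} \emph{Some assignment $\mu$ moves exactly the elements of $c$, and is the heaviest assignment with its image.}

Partition $c$ into at most $w$ chains, and put a different source on top of each. Let $\mu_0$ send each element of $c$ to the next element above it in its chain, and fix $[n]\setminus c$. Let $\mu$ be the heaviest assignment with the same image as $\mu_0$.

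The set $[n]\setminus c$ is a down-set contained in this image. Hence $\mu^{-1}$ maps it injectively into itself, with $\mu^{-1}(j)\preceq j$. Such a map of a finite poset is the identity, so $\mu$ fixes $[n]\setminus c$. On the other hand, $\mu$ is at least as heavy as $\mu_0$, so it moves at least $|c|$ elements. This proves the claim.

\smallskip
Choose $v\in K_0$. Set $q_j=v$ for $j$ outside the image of $\mu$, and regard $u_i=q_{\mu(i)}$, for $i\in[n]$, as unknowns. The $i$-th equation of \eqref{eq:system} is equivalent to
\begin{equation}\label{eq:solved}
u_i=\sum_{j\succeq i,\ j\ne\mu(i)}R^{a_{ij}-a_{i\mu(i)}}\big(-B_{i\mu(i)}^{-1}B_{ij}\big)q_j.
\end{equation}

\noindent\underline{Claim 2:} \emph{These equations have a solution with $u_i\in K_i\cup\{0\}$ for all $i$.}

Write \eqref{eq:solved} as $u=b+Mu$, where $b$ collects the terms with $j$ outside the image of $\mu$. The nonzero blocks of $M$ are
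\[
M_{ih}=-R^{a_{i\mu(h)}-a_{i\mu(i)}}B_{i\mu(i)}^{-1}B_{i\mu(h)}\qquad\text{for $h\ne i$ with $\mu(h)\succeq i$}.
\]
By Lemma~\ref{lem:cones}(iii), the closed convex cone $\prod_{i\in[n]}(K_i\cup\{0\})$ contains $b$ and is mapped into itself by $M$. It therefore suffices to show that $\sum_{m\ge0}M^mb$ converges.

Form a digraph on $[n]$ with an arc $i\to h$ of \emph{gain} $a_{i\mu(h)}-a_{i\mu(i)}$ for each nonzero block $M_{ih}$. Given a simple directed cycle, modify $\mu$ by sending $i$ to $\mu(h)$ for each arc $i\to h$ of the cycle. The result is a different assignment with the same image, and its weight minus that of $\mu$ is the total gain of the cycle. By Claim 1, this gain is at most $-1$.

A walk with $m$ arcs decomposes into a path with fewer than $n$ arcs and at least $m/n-1$ simple cycles. Its gain is thus at most $na+1-m/n$, where $a=\max a_{ij}$. Summing over walks, we see that each block of $M^m$ has norm at most
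\[
n^m\beta^mR^{na+1-m/n}=2^{-m}R^{na+1}.
\]
So the series converges, and the claim follows.

\smallskip\noindent\underline{Claim 3:} \emph{In this solution no $q_j$ is zero.}

Let $Z=\{j\mid q_j=0\}$, which is a subset of the image of $\mu$. Every summand in \eqref{eq:solved} lies in $K_i\cup\{0\}$. So if $\mu(i)\in Z$, then every summand vanishes by Lemma~\ref{lem:cones}(i). As the matrices are invertible, all $j\succeq i$ then lie in $Z$, including $i$ and the sources. Thus a nonempty $Z$ would contain a source, while $\mu^{-1}$ would inject $Z$ into the smaller set $Z\cap[n]$. This is impossible, proving the claim.

\smallskip
Let $p_c=q\in X$. If $i\notin c$, then $\mu(i)=i$, so $q_i=u_i\in K_i$ and $y_i(p_c)<0$. If $i\in c$, then either $q_i=v\in K_0$, or $q_i=u_h\in K_h$ for some $h\ne i$. In both cases $y_i(p_c)>0$.
\end{proof}

When the chains can be found greedily, two coordinates per chain are enough. To describe this, we now number the sources $1,\ldots,w$ and the neurons $w+1,\ldots,N$. Suppose that each neuron $i$ comes with a set $A(i)\subseteq[i-1]$.

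The \emph{greedy procedure} for a codeword $c$ starts with only the sources \emph{available}, and visits the elements of $c$ in increasing order. On its turn, $i$ \emph{takes} the largest available element of $A(i)$. That element ceases to be available, and $i$ becomes available. The procedure \emph{succeeds} if every $i\in c$ finds an element to take. Note that exactly $w$ elements are available at all times.

\begin{lemma}\label{lem:two}
Suppose that for every $c\in\C$ the greedy procedure succeeds, and $A(i)\subseteq[w]\cup c$ for all $i\in c$. Then $\srank(\C)\le2w+1$.
\end{lemma}
\begin{proof}
Let $H=\{x\in\R^2\mid x_1>0\}$. For every compact $Q\subseteq H$ there is an invertible matrix $T$ with
\begin{equation}\label{eq:shear}
-T^mx\in H\quad\text{and}\quad\|T^{-m}x\|\le\frac1{4N}\qquad\text{for all }x\in Q,\ m\in[N].
\end{equation}
Indeed, choose $\theta>0$ so that $\varphi(x)=x_1+\theta x_2$ is positive on $Q$, and let $Wx=x-\lambda\varphi(x)(\theta,-1)$. Then $W^mx=x-m\lambda\varphi(x)(\theta,-1)$ for all integers $m$. For large $\lambda$, the matrix $W$ satisfies the first condition. A large positive multiple of $W$ satisfies both.

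Let $Q_0$ be the closed disk of radius $1/4$ about $e=(1,0)$. For $j=1,\ldots,N$, choose $T_j$ satisfying \eqref{eq:shear} for $Q_{j-1}$, and define
\[
F_j=\conv\Big(\{0\}\cup\bigcup_{m\in[N]}\big(-T_j^mQ_{j-1}\big)\Big),\qquad Q_j=Q_{j-1}+F_j.
\]
Each $Q_j$ is compact and convex, and its points have first coordinate at least $3/4$.

Put $t(i,j)=i$ for $j\in A(i)$, and $t(i,i)=N+1$. Let $X$ be the set of $q\in(\R^2)^N$ satisfying
\begin{equation}\label{eq:affine}
e+\sum_{j\in A(i)\cup\{i\}}T_j^{-t(i,j)}q_j=0\qquad\text{for every neuron }i.
\end{equation}
The vectors at the sources are free and determine the others, so $X$ is an affine space of dimension $2w$.

Fix $c\in\C$. For $i\in c$ let $\mu(i)$ be the element that $i$ takes, and for the other neurons let $\mu(i)=i$. The map $\mu$ is injective. We seek a solution with $q_j=0$ outside the image of $\mu$, and with
\[
q_{\mu(h)}=-T_{\mu(h)}^{\,t(h,\mu(h))}g_h,\qquad g_h\in Q_{\mu(h)-1},
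\]
for each neuron $h$. Then \eqref{eq:affine} becomes
\begin{equation}\label{eq:fixed}
g_i=e-\sum_{h\ne i,\ \mu(h)\in A(i)\cup\{i\}}T_{\mu(h)}^{\,t(h,\mu(h))-t(i,\mu(h))}g_h.
\end{equation}
Consider one term $-T_j^mg_h$ on the right, where $j=\mu(h)$. We have $1\le|m|\le N$. If $m<0$, the term has norm at most $1/(4N)$.

If $m>0$, the term lies in $F_j$, and we claim that $j<\mu(i)$. Here $t(i,j)\le N$, so $j\in A(i)$. If $i\notin c$, then $j<i=\mu(i)$. If $i\in c$, then $j\in[w]\cup c$, so $h$ is the element of $c$ that takes $j$, and $m=h-i$. Thus $h$ comes after $i$, and $j$ was available on the turn of $i$. The greedy rule gives $j<\mu(i)$.

Distinct terms have distinct $j$, so the right side of \eqref{eq:fixed} lies in $Q_0+\sum_{j<\mu(i)}F_j=Q_{\mu(i)-1}$. The right sides therefore define a continuous map from $\prod_iQ_{\mu(i)-1}$ to itself. Brouwer's theorem provides a fixed point, and hence a point $p_c=q\in X$.

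Let $y_i(q)$ be $1/2$ minus the first coordinate of $-T_i^{-(N+1)}q_i$. If $i\notin c$, then at $p_c$ this vector equals $g_i$, so $y_i(p_c)<0$. If $i\in c$, then it equals either $0$ or $T_i^{h-N-1}g_h$ with $\mu(h)=i$, so $y_i(p_c)>0$ by \eqref{eq:shear}. Identifying $X$ with $\R^{2w}\times\{1\}$ turns the affine functions $y_i$ into linear functionals on $\R^{2w+1}$.
\end{proof}

\signprop*
\begin{proof}
The bound $3w$ follows from (A) and Lemma~\ref{lem:three}. For the other two bounds we apply Lemma~\ref{lem:two}. Number the neurons after the sources, in nondecreasing order of the size of $S(i)=\{j\mid i\prec j\}$. Then all elements of $S(i)$ come before $i$, and $S(i)\subseteq c$ whenever $i\in c$.

First take a proper coloring of $G(\C)$ with $\chi$ colors, and use one source for each color. Let $A(i)$ consist of the source and the elements of $S(i)$ that have the color of $i$. By (A), the elements of a codeword with a given color form a chain. The first of them takes the source, and each later one takes its predecessor. So the procedure succeeds, and $\srank(\C)\le2\chi+1$.

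Now let $G(\C)$ be triangle-free. Use two sources, and let $A(i)=\{1,2\}\cup S(i)$. Suppose that the procedure fails at $i\in c$. Then the two available elements $j,j'$ are neurons of $c$ that are not above $i$. They come before $i$, so they are not below $i$ either. By (A) they are comparable to each other, say $j\prec j'$.

Each element of $c$ before $i$ is either available or has been taken by an element below it. Following these elements downward, we see that all of them lie in $S(j)\cup\{j\}$. It follows that $S(i)\subseteq S(j)\setminus\{j'\}$. Hence $|S(i)|<|S(j)|$, although $j$ comes before $i$. This contradiction shows that the procedure succeeds, and $\srank(\C)\le5$.
\end{proof}

\section{Realizing Degree Two Codes}\label{sec:realization}

In passing from hyperplanes to convex sets we can save two dimensions. One is saved by rescaling vectors. The other is saved by a projection, which plays the role of the Schlegel diagram in the constructions of \cite{wegner,jeffs}.

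Given $\C$, introduce new neurons $\alpha$ and $\beta$, and a new neuron $c^*$ for each $c\in\C$. Define
\[
\C^+=\C\cup\{c\cup\{c^*\}\mid c\in\C\}\cup\{\{\alpha\},\{\beta\}\}.
\]
The relations among the old neurons do not change. The neuron $c^*$ lies below the elements of $c$ and conflicts with all other neurons, while $\alpha$ and $\beta$ conflict with all other neurons. So $G(\C^+)$ is $G(\C)$ together with isolated vertices.

\begin{lemma}\label{lem:project}
If $\C$ is degree two, then $\odim(\C)\le\srank(\C^+)-2$.
\end{lemma}
\begin{proof}
Take vectors and functionals $y_i$ witnessing $\srank(\C^+)=D$. Let $z$ be the vector of $\{\alpha\}$, and let $r_c$ be the vector of $c\cup\{c^*\}$. After positive rescaling of the functionals, $y_\alpha(z)=1$ and $y_i(z)=-1$ for every other neuron $i$ of $\C^+$.

The functional $h=-y_\alpha-y_\beta$ vanishes on $z$ and is positive on every $r_c$. Let $p_c$ be the image of $r_c/h(r_c)$ in $\R^D/\R z$. These points lie in the affine subspace $h=1$ of the quotient, which has dimension $D-2$. For $i,j\ne\alpha$, the functional $y_i-y_j$ is also defined on the quotient.

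We check the hypotheses of Lemma~\ref{lem:hulls}. If $i,j\in[n]$ conflict, then $y_i-y_j$ is positive at each $p_c$ with $i\in c$, and negative at each $p_c$ with $j\in c$. This gives (i). If $i\in[n]\setminus c$, then $y_i-y_{c^*}$ is negative at $p_c$, and positive at each $p_{c'}$ with $i\in c'$. This gives (ii).
\end{proof}

\mainthm*
\begin{proof}
The graphs $G(\C)$ and $G(\C^+)$ have the same clique number and the same chromatic number. Applying Proposition~\ref{prop:sign} to $\C^+$, and then Lemma~\ref{lem:project}, gives (I), (II), and (III).

For the last statement, take as neurons the nonempty subsets of $[2k+3]$ of size at most $k+1$, and take as codewords the chains under inclusion. This code is a simplicial complex whose minimal non-faces are pairs, so it is degree two. Its graph is a comparability graph, hence perfect, and has clique number $k+1$. The complex is the barycentric subdivision of the $k$-skeleton of the $(2k+2)$-simplex. Tancer \cite{tancer} proved that it is not the nerve of any family of convex sets in $\R^{2k}$; for $k=0$ this is trivial. Therefore $\odim(\C)\ge2k+1$, and equality holds by (II).
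\end{proof}

\section{Computing Canonical Forms and Concluding Remarks}\label{sec:conclusion}

It remains to treat recognition. The proof combines two standard tools for Boolean functions: the consensus method (see \cite{quine}), and the comparison of a formula with a list of solutions one coordinate at a time (compare \cite{dp}).

\algprop*
\begin{proof}
By trying all $O(n^d)$ candidates, compute the set $F$ of pseudo-monomials of degree at most $d$ that vanish on $\C$. Call a pseudo-monomial \emph{covered} if a member of $F$ divides it. We must decide whether every pseudo-monomial vanishing on $\C$ is covered. If so, $\CF(J_\C)$ is the set of minimal members of $F$. We test only the following polynomially many pseudo-monomials, all of which vanish on $\C$.
\begin{enumerate}
\item For $c\in\C$ and $m\in[n]$, take the pseudo-monomial that is $1$ exactly on the sets agreeing with $c$ on $[m-1]$ and disagreeing with $c$ at $m$. Test it if it vanishes on $\C$.
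\item For each pair $x_if,\,(1-x_i)g\in F$, test $\operatorname{lcm}(f,g)$ if it is a pseudo-monomial.
\end{enumerate}
Suppose that all of these are covered, and let the pseudo-monomial $h$ vanish on $\C$. We show that $h$ is covered by downward induction on its degree. If $h$ has degree $n$, then it is the indicator of a set $\sigma\notin\C$. Choose $c\in\C$ agreeing with $\sigma$ on the longest possible initial segment $[m-1]$. The corresponding pseudo-monomial in item 1 vanishes on $\C$ and divides $h$.

Otherwise some variable $x_i$ is missing from $h$, and both $x_ih$ and $(1-x_i)h$ are covered by induction. Either one of their divisors in $F$ already divides $h$, or these divisors have the form $x_if$ and $(1-x_i)g$ with $f$ and $g$ dividing $h$. In the latter case $\operatorname{lcm}(f,g)$ divides $h$, and it is covered by item 2.
\end{proof}

Together with the algorithm of \cite{cjyz}, this recognizes inductively pierced codes from their codewords in polynomial time. By Theorem~\ref{thm:plane}, it also computes their minimal dimension.

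\paragraph{Concluding Remarks.}
Let $d(k)$ be the largest value of $\odim(\C)$ over degree two codes whose graph has clique number $k+1$. Theorem~\ref{thm:main} shows that $d(k)$ is finite, with
\[
d(0)=1,\qquad d(1)=3,\qquad\text{and}\qquad 2k+1\le d(k)\le3k+1.
\]
We have not determined $d(k)$ for $k\ge2$. In particular, we do not know whether $2k+1$ dimensions always suffice. A code requiring more would have a graph that is not $(k+1)$-colorable, by (II). It would also have two comparable neurons, since otherwise its codewords have size at most $k+1$ and the bound of \cite{jeffs} applies, with Lemma~\ref{lem:hulls} converting closed realizations to open ones. The question in \cite{cjyz} about realizations by ellipsoids is also not settled here.

\begin{thebibliography}{99}

\bibitem{amy}
N.~Alon, S.~Moran, and A.~Yehudayoff.
Sign rank versus VC dimension.
arXiv:1503.07648, 2015.

\bibitem{cgik}
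J.~Cruz, C.~Giusti, V.~Itskov, and B.~Kronholm.
On open and closed convex codes.
\emph{Discrete Comput. Geom.}, 61:247--270, 2019.

\bibitem{cjyz}
R.~Curry, R.~A. Jeffs, N.~Youngs, and Z.~Zhao.
Recognizing and realizing inductively pierced codes.
arXiv:2207.06266, 2022.

\bibitem{civy}
C.~Curto, V.~Itskov, A.~Veliz-Cuba, and N.~Youngs.
The neural ring: an algebraic tool for analyzing the intrinsic structure of neural codes.
\emph{Bull. Math. Biol.}, 75:1571--1611, 2013.

\bibitem{dp}
R.~Dechter and J.~Pearl.
Structure identification in relational data.
\emph{Artificial Intelligence}, 58:237--270, 1992.

\bibitem{dilworth}
R.~P. Dilworth.
A decomposition theorem for partially ordered sets.
\emph{Ann. of Math.}, 51:161--166, 1950.

\bibitem{fft}
S.~Felsner, P.~C. Fishburn, and W.~T. Trotter.
Finite three dimensional partial orders which are not sphere orders.
\emph{Discrete Math.}, 201:101--132, 1999.

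\bibitem{gansner}
E.~R. Gansner.
Acyclic digraphs, Young tableaux and nilpotent matrices.
\emph{SIAM J. Algebraic Discrete Methods}, 2:429--440, 1981.

\bibitem{goy}
E.~Gross, N.~K. Obatake, and N.~Youngs.
Neural ideals and stimulus space visualization.
\emph{Adv. in Appl. Math.}, 95:65--95, 2018.

\bibitem{jeffs}
R.~A. Jeffs.
Embedding dimension phenomena in intersection complete codes.
\emph{Selecta Math. (N.S.)}, 28(1):Paper No.~18, 2022.

\bibitem{jssw}
R.~A. Jeffs, H.~Siegel, D.~Staudinger, and Y.~Wang.
Embedding dimension gaps in sparse codes.
arXiv:2309.14862, 2023.

\bibitem{kk}
A.~Kostochka and J.~Kratochv\'il.
Covering and coloring polygon-circle graphs.
\emph{Discrete Math.}, 163:299--305, 1997.

\bibitem{quine}
W.~V. Quine.
A way to simplify truth functions.
\emph{Amer. Math. Monthly}, 62:627--631, 1955.

\bibitem{sz}
B.~Sturmfels and A.~Zelevinsky.
Maximal minors and their leading terms.
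\emph{Adv. Math.}, 98:65--112, 1993.

\bibitem{tancer}
M.~Tancer.
$d$-representability of simplicial complexes of fixed dimension.
arXiv:1107.1170, 2011.

\bibitem{wegner}
G.~Wegner.
\emph{Eigenschaften der Nerven homologisch-einfacher Familien im $\R^n$}.
PhD thesis, Universit\"at G\"ottingen, 1967.

\end{thebibliography}

\end{document}
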